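\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\Free}{\operatorname{Free}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{A short construction of free maps\\ in critical dimension on closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of De Leo's theorem that every closed surface has a smooth free map, and hence a smooth free embedding, into $\R^5$.
The proof rests on one free cylinder, given in closed form, whose freeness is checked by hand.
Joining Veronese projective planes with this cylinder gives all non-orientable surfaces, and the orientable ones are their double covers.
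\end{abstract}

\section{Introduction}

Free maps come from Nash's work on isometric embeddings~\cite{Nas56}: they are the maps at which the linearized isometry equation can be solved by linear algebra.
This article is about free maps of surfaces into a Euclidean space of the least possible dimension.

\medskip\noindent
{\bf Free maps.}
A smooth map $f$ from an $m$-manifold $M$ to $\R^q$ is {\bf free} if, in local coordinates, the vectors $\partial_\alpha f$ and $\partial_{\alpha\beta}f$, $\alpha\leq\beta$, are linearly independent at each point.
They form the {\bf osculating matrix} of $f$.
Their number $q_m=m(m+3)/2$ is the {\bf critical dimension}, so that $q_2=5$.
We write $\Free^\infty(M,\R^q)$ for the set of smooth free maps.
Three elementary facts will be used.
\begin{enumerate}
\item[(F1)] By the chain rule, the span of these vectors does not depend on the coordinates on $M$. So if $f$ is free and $\pi$ is a local diffeomorphism, then $f\circ\pi$ is free.
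\item[(F2)] If $f$ is free and $T$ is an affine automorphism of $\R^q$, then $T\circ f$ is free.
\item[(F3)] A map that is sufficiently $C^2$-close to a free map on a compact set is free on that set.
\end{enumerate}

\noindent
{\bf Quadratic free maps of the plane.}
The map $(u,v)\mapsto(u,v,u^2,uv,v^2)$ is free, because its osculating matrix is triangular with diagonal $(1,1,2,1,2)$.
Put $z=u+iv$ and identify $\R^5$ with $\C\times\C\times\R$.
By (F2), the two maps
\[
P_\pm(z)=\bigl(z,\ \pm z^2,\ |z|^2\bigr)
\]
are free too.
They satisfy $P_\pm(\lambda z)=D_\lambda P_\pm(z)$ for $\lambda>0$, where
\[
D_\lambda(\zeta_1,\zeta_2,t)=(\lambda\zeta_1,\lambda^2\zeta_2,\lambda^2t).
\]

\noindent
{\bf The Veronese map.}
The classical Veronese map sends the point of $\RP^2$ represented by a unit vector $\xi\in\R^3$ to the matrix $\xi\xi^T$, in the $5$-dimensional affine space of symmetric matrices of trace $1$.
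It is free.
Indeed, it is equivariant under $SO(3)$, which acts transitively on the source and affinely on the target, so it suffices to check one point.
Near $(0,0,1)$ write $\xi=(u,v,t)$, with $t=\sqrt{1-u^2-v^2}$.
The matrix entries $(ut,vt,u^2,uv,v^2)$ are affine coordinates on the target, and at the origin they have the same $2$-jet as $(u,v,u^2,uv,v^2)$.

\medskip\noindent
{\bf Earlier work.}
Free maps obey the $h$-principle when $q>q_m$ or when $M$ is open, by a theorem of Eliashberg and Gromov~\cite{EG71}.
For closed manifolds in critical dimension, the only examples were for a long time spheres and projective spaces; see~\cite[Section~1.1.4]{Gro86} and~\cite{EM02}.
De Leo~\cite{DL26a} found examples on $\T^m$ for $2\leq m\leq5$ and proved, as his main theorem, that every closed surface maps freely to $\R^5$.
Since then, Trinh~\cite{Tri26} has treated $\RP^3\times\bS^1$ and $\bS^3\times\bS^1$, and he reports that the sequel~\cite{DL26b} covers all tori.

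The proof for surfaces in~\cite{DL26a}, the only one we know of, takes connected sums of Veronese planes and of a free torus found by computer search.
The sums are made with a collar built from two polynomials of degree $9$, chosen to match prescribed $2$-jets at both ends.
Its freeness comes down to the positivity of a polynomial of degree $16$ with coefficients of up to twelve digits, which is certified by Sturm's theorem.
One cutoff argument then makes the collar exactly standard near its ends, and another does the same for the two maps to be joined.

\medskip\noindent
{\bf Main results and structure of the article.}
We reprove De Leo's theorem (Theorem~\ref{thm:main}), together with his results on connected sums (Theorem~\ref{thm:sum}) and on embeddings (Corollary~\ref{cor:emb}).
We do not consider manifolds of higher dimension.
The proof is shorter for two reasons.

First, we ask the connecting cylinder only to be \emph{asymptotic} to $P_+$ and $P_-$ at its two ends.
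With no jets to match, a one-line formula suffices.
Its freeness comes down to the inequality $y^4+(y^2-1)^2>0$, and a single cutoff does all the gluing.
Second, no torus has to be constructed, since each closed orientable surface covers a connected sum of projective planes.

Several ideas are taken from~\cite{DL26a}: the use of connected sums, the rotational ansatz with weights $1$ and $2$, the models $P_\pm$ and dilations $D_\lambda$, the normalization of the $2$-jet at a point, and the deduction of Corollary~\ref{cor:emb}.
Inserting a rescaled neck is a standard device in geometric analysis, and passing to a double cover is the usual way to get from $\RP^m$ to $\bS^m$.
What is new here is the cylinder~\eqref{eq:neck} and the resulting proof.

Section~\ref{sec:neck} presents the cylinder, Section~\ref{sec:sum} uses it to form connected sums, and Section~\ref{sec:all} concludes.
None of the results of~\cite{DL26a,DL26b,Tri26} is used.

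\section{Free maps in critical dimension on closed surfaces}

Fix the annulus
\[
A=\{z\in\C:\ 1\leq|z|\leq2\}.
\]
The plan is as follows.
Lemma~\ref{lem:neck} gives a free cylinder whose two ends, after rescaling, are close to $P_+$ and $P_-$ on $A$.
Lemma~\ref{lem:zoom} shows that any free map, after rescaling about a point, is close on $A$ to whichever of $P_\pm$ we like.
In Theorem~\ref{thm:sum} we interpolate between these maps on $A$.

\subsection{A free neck}
\label{sec:neck}

We use coordinates $(s,\theta)$ on $\R\times\bS^1$ and write
\[
x=\cosh s,\qquad y=\sinh s,
\]
so that $x\geq1$ and $y^2=x^2-1$.
Define $\Phi:\R\times\bS^1\to\C\times\C\times\R$ by
\begin{equation}\label{eq:neck}
\Phi(s,\theta)=\bigl(\,x\,e^{i\theta},\ \ y(x+2)\,e^{2i\theta},\ \ (x-2)^2\,\bigr).
\end{equation}
For $0<\eps<1$, the function $z=\eps x e^{i\theta}$ maps each half-cylinder $\{\pm s>0\}$ diffeomorphically onto $\{|z|>\eps\}$.
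We use it as a coordinate on both halves.

\begin{lemma}[The neck]\label{lem:neck}
The map $\Phi$ is free.
Moreover, in the coordinate $z$ on the half-cylinder $\{\pm s>0\}$, the maps $D_\eps\Phi$ converge to $P_\pm$ in $C^2(A)$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Write $\Phi=(ae^{i\theta},be^{2i\theta},c)$.
The functions $a,b,c$ and their derivatives in $s$ are
\[
\begin{array}{lll}
a=x,\qquad & b=y(x+2),\qquad & c=(x-2)^2,\\[2pt]
a'=y, & b'=2x^2+2x-1,\qquad & c'=2y(x-2),\\[2pt]
a''=x, & b''=y(4x+2), & c''=4x^2-4x-2.
\end{array}
\]
By rotational symmetry and (F2), it suffices to check freeness at $\theta=0$.
There
\[
\Phi_\theta=(ia,2ib,0),\qquad \Phi_{s\theta}=(ia',2ib',0),
\]
\[
-\Phi_{\theta\theta}=(a,4b,0),\qquad \Phi_s=(a',b',c'),\qquad \Phi_{ss}=(a'',b'',c'').
\]
The first two vectors lie in $i\R\times i\R\times\{0\}$, and they are independent because
\[
ab'-a'b=x^3+2>0 .
\]
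The other three lie in the complementary subspace $\R\times\R\times\R$.
Their determinant is
\begin{align}
\Delta&=(ab'-4a'b)\,c''-(ab''-4a''b)\,c' \label{eq:Delta}\\
&=(-2x^3-6x^2+3x+8)(4x^2-4x-2)+12xy^2(x-2)\notag\\
&=-2\,(4x^5+2x^4-8x^3-10x^2+7x+8)\notag\\
&=-2\,\bigl(x(4y^4+3)+2y^4-6y^2\bigr).\notag
\end{align}
Since $x\geq1$,
\[
-\Delta/2\ \geq\ 6y^4-6y^2+3\ =\ 3y^4+3(y^2-1)^2\ >\ 0 .
\]
Hence $\Phi$ is free.

On $\{\pm s>0\}$ we have $\eps x=|z|$ and $\eps y=\pm\sqrt{|z|^2-\eps^2}$, so
\[
D_\eps\Phi=\Bigl(\,z,\ \ \pm\sqrt{|z|^2-\eps^2}\;(|z|+2\eps)\,\frac{z^2}{|z|^2},\ \ (|z|-2\eps)^2\Bigr).
\]
The right-hand side is smooth in $(z,\eps)\in A\times(-1,1)$ and equals $P_\pm(z)$ at $\eps=0$.
The convergence follows.
\end{proof}

\paragraph{Where the formula comes from.}
The obvious way to join $P_+$ to $P_-$ is to take $a=x$ and $b=xy$, which makes the first four components harmonic.
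But then~\eqref{eq:Delta} reads $\Delta=x(3-2x^2)c''$, and this vanishes at $x^2=3/2$ for every $c$.
Adding $2y$ to $b$ brings in a term $6xyc'$.
That term must be negative where the coefficient of $c''$ vanishes, and this is why we take $c=(x-2)^2$ instead of $x^2$.
Neither correction affects the limit in Lemma~\ref{lem:neck}.

\subsection{Connected sums}
\label{sec:sum}

\begin{lemma}[Rescaling about a point]\label{lem:zoom}
Let $M$ be a surface, let $f\in\Free^\infty(M,\R^5)$, and let $P$ be one of $P_\pm$.
Let $w$ be a chart mapping an open subset of $M$ onto $\C$.
There are maps $f_\eps\in\Free^\infty(M,\R^5)$, $0<\eps<1$, which, written in the coordinate $z=w/\eps$, converge to $P$ in $C^2(A)$ as $\eps\to0$.
\end{lemma}

\begin{proof}
At $w=0$, the five derivatives of $f$ form a basis of $\R^5$, and so do those of $P$.
Hence there is an affine automorphism $T$ of $\R^5$ such that $Tf(w)=P(w)+R(w)$, where the $2$-jet of $R$ at $0$ vanishes.
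The map $f_\eps=D_{1/\eps}Tf$ is free on $M$ by (F2).
In the coordinate $z$ it reads
\[
P(z)+D_{1/\eps}R(\eps z).
\]
By Taylor's theorem, $z\mapsto R(\eps z)$ is $O(\eps^3)$ in $C^2(A)$, while $D_{1/\eps}$ has norm $\eps^{-2}$.
So the second term is $O(\eps)$ in $C^2(A)$.
\end{proof}

\begin{theorem}[De Leo~\cite{DL26a}]\label{thm:sum}
If the compact connected surfaces $M_+$ and $M_-$ have smooth free maps to $\R^5$, then so does $M_+\#M_-$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:zoom} to $M_\pm$ with $P=P_\pm$, and call the resulting maps $f^\pm_\eps$.
For a given $\eps$, we now have a coordinate $z$ on a part of each surface $M_\pm$ and on each half-cylinder $\{\pm s>0\}$.

Remove the disk $\{|z|\leq1\}$ from each $M_\pm$ and take the tube $\{\eps\cosh s<2\}$ in $\R\times\bS^1$.
Using $z$, identify the annulus $\{1<|z|<2\}$ in $M_\pm$ with the annulus $\{1<|z|<2\}$ in the half $\{\pm s>0\}$ of the tube.
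The resulting surface is $M_+\#M_-$.
It contains two copies $A_\pm$ of $A$.

Fix, independently of $\eps$, a smooth function $\chi:A\to[0,1]$ equal to $0$ near $|z|=1$ and to $1$ near $|z|=2$.
Define a smooth map $h_\eps:M_+\#M_-\to\R^5$ by
\[
h_\eps=
\begin{cases}
D_\eps\Phi & \text{on the part }\{\eps\cosh s\leq1\}\text{ of the tube},\\
(1-\chi)\,D_\eps\Phi+\chi\,f_\eps^\pm & \text{on }A_\pm,\\
f_\eps^\pm & \text{on }M_\pm\setminus\{|z|<2\}.
\end{cases}
\]
Outside $A_+\cup A_-$ this map is free for every $\eps$, because $D_\eps\Phi$ and $f^\pm_\eps$ are.
On $A_\pm$,
\[
h_\eps-P_\pm=(1-\chi)(D_\eps\Phi-P_\pm)+\chi\,(f^\pm_\eps-P_\pm),
\]
which tends to $0$ in $C^2(A)$ by Lemmas~\ref{lem:neck} and~\ref{lem:zoom}.
By (F3), $h_\eps$ is also free on $A_\pm$ when $\eps$ is small.
\end{proof}

\subsection{All closed surfaces}
\label{sec:all}

\begin{theorem}[De Leo~\cite{DL26a}]\label{thm:main}
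For every closed surface $M$, the set $\Free^\infty(M,\R^5)$ is nonempty.
\end{theorem}

\begin{proof}
Components can be treated separately, so let $M$ be connected.
Denote by $N_k$ the connected sum of $k\geq1$ copies of $\RP^2$.
The Veronese map and Theorem~\ref{thm:sum} give, by induction on $k$, a smooth free map $N_k\to\R^5$.
By the classification of surfaces, this settles the non-orientable case.

Now let $M$ be orientable of genus $g\geq0$.
The orientation double cover of $N_{g+1}$ is closed, connected and orientable, with Euler characteristic $2\bigl(2-(g+1)\bigr)=2-2g$.
It is therefore diffeomorphic to $M$.
By (F1), the composition $M\to N_{g+1}\to\R^5$ is free.
\end{proof}

\begin{corollary}[De Leo~\cite{DL26a}]\label{cor:emb}
Every closed surface has a smooth free embedding into $\R^5$.
\end{corollary}

\begin{proof}
Whitney's theorem states that, if $M$ is a closed $m$-manifold and $q\geq2m+1$, then embeddings are dense in $C^\infty(M,\R^q)$ for the $C^\infty$ topology; see~\cite[Chapter~2]{Hir76}.
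For a closed surface $M$, the set $\Free^\infty(M,\R^5)$ is open by (F3) and nonempty by Theorem~\ref{thm:main}.
So it contains an embedding.
\end{proof}

\end{document}
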